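# Almost every Besov function attains the minimax rate: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fraysse's theorem says that wavelet thresholding converges with the minimax exponent, and a suitable linear estimator with the linear minimax exponent, at almost every function of a Besov space, in the sense of prevalence. We give a short, self-contained proof for all parameters, in both the white noise model and the density model. The lower bounds come from the bias at a single resolution level. Prevalence comes from the Borel–Cantelli lemma and the fact that two majorities intersect. The proof also determines the risk up to explicit powers of $\log n$, for every large $n$.

## 1. The theorem

### Setting

Fix $d\ge1$, $1\le r\le\infty$, $1\le p<\infty$ and $s>d/r$. Let $(\psi_{jk})$ be an orthonormal basis of $L^2([0,1]^d)$ obtained by periodising compactly supported continuous wavelets. The index $k$ includes the orientation, and the constant function is placed in level $j=0$. Level $j$ has between $2^{jd}$ and $2^{(j+1)d}$ elements, and
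$$\|\psi_{jk}\|_1\lesssim 2^{-jd/2},\qquad \sup_x\sum_k|\psi_{jk}(x)|\lesssim 2^{jd/2}.\tag{1}$$
Implied constants may depend on $d,p,r,s$, the basis and the unknown function $f$, but not on $n,j,k$.

For a vector $x_j=(x_{jk})_k$ and $0<q<\infty$, put
$$|x_j|_q=\Big(2^{-jd}\sum_k|x_{jk}|^q\Big)^{1/q},\qquad |x_j|_\infty=\max_k|x_{jk}|.$$
Write $\theta_{jk}=\int f\psi_{jk}$. As in [F], the Besov space $B=B^{s,\infty}_r([0,1]^d)$ is given by the norm
$$\|f\|=\sup_j\,2^{j(s+d/2)}|\theta_j|_r .$$

We observe $y_{jk}=\theta_{jk}+z_{jk}$ in one of two models.

* **White noise.** The $z_{jk}$ are independent $N(0,1/n)$ variables.
* **Density.** $y_{jk}=\frac1n\sum_{i=1}^n\psi_{jk}(X_i)$, where the $X_i$ are independent with density $f$.

The risk of an estimator $\hat f$ is $R(\hat f)^p$, where $R(\hat f)=(\mathbb E\|\hat f-f\|_p^p)^{1/p}$.

A Borel set is *Haar-null* if some compactly supported probability measure vanishes on all its translates. *Almost every* means outside such a set [C, HSY]. Densities lie in the hyperplane $H=\{f\in B:\int f=1\}$, which is itself Haar-null. To make the density statement non-vacuous, we also prove it relative to $H$.

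### Exponents and estimators

For $\delta\in\{0,d\}$, which labels the dense and the sparse case, put
$$u_\delta=s+\frac d2-\frac\delta r,\qquad s_\delta=s-\frac\delta r+\frac\delta p=u_\delta+\frac\delta p-\frac d2 .$$
Then $2u_\delta>d$ and $s_\delta>0$. Define
$$s'=\min_\delta s_\delta,\qquad \alpha_L=\frac{s'}{2s'+d},\qquad \alpha_T=\min_\delta\frac{s_\delta}{2u_\delta}.$$
These are the exponents (26) and (28) of [F]. Indeed $s'=s-(d/r-d/p)_+$, and cross-multiplying gives
$$\alpha_T=\frac{s}{2s+d}\ \text{ if } r>\frac{pd}{2s+d},\qquad \alpha_T=\frac{s-d/r+d/p}{2(s-d/r)+d}\ \text{ otherwise.}$$

The linear and thresholding estimators are
$$\hat f^L_n=\sum_{j\le L}\sum_k y_{jk}\psi_{jk},\qquad \hat f^T_n=\sum_{j\le J}\sum_k\eta(y_{jk})\psi_{jk}.$$
Here $L=\lfloor(\log_2n)/(2s'+d)\rfloor$, and $\eta$ is hard or soft thresholding at $\lambda=\kappa\sqrt{(\log n)/n}$. We use only that
$$\eta(y)=0\ \text{ for }|y|<\lambda,\qquad |\eta(y)-y|\le\lambda\ \text{ for all }y.\tag{2}$$
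The cut-off $J$ is the least integer with $2^{Jd}\ge n/\log n$. In white noise, any larger $J$ with $2^J\le n$ is also allowed. This covers the cut-off of [F], where the density model is set up in dimension one.

**Theorem.** *There is a Haar-null Borel set $\mathcal N\subset B$, with $\mathcal N\cap H$ Haar-null in $H$, such that the following holds in both models. If $f\notin\mathcal N$, then for all large $n$,*
$$(\log n)^{-2}\,n^{-\alpha_L}\ \lesssim\ R(\hat f_n^L)\ \lesssim\ n^{-\alpha_L},$$
*and, provided $\kappa_0\le\kappa\le\log n$,*
$$(\log n)^{-2}\,\lambda^{2\alpha_T}\ \lesssim\ R(\hat f_n^T)\ \lesssim\ (\log n)\,\lambda^{2\alpha_T}.$$
*In white noise, $\kappa_0$ depends only on $p$ and $d$. For densities it depends also on the basis and on a bound for $\|f\|_\infty$. The set $\mathcal N$ does not depend on $p$, the model or the estimator.*

Write $a_n\approx b_n$ for $\log a_n/\log b_n\to1$. For almost every $f$ we obtain
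$$\mathbb E\|\hat f^L_n-f\|_p^p\approx n^{-\alpha_Lp},\qquad \mathbb E\|\hat f^T_n-f\|_p^p\approx (n/\log n)^{-\alpha_Tp}.$$
This is Theorem 1 of [F].

The requirement that $\kappa$ be large is stated in [F, Definition 4] but omitted from its density analogue, Definition 5. Section 5.3 shows that the result is false without it. Taking $\kappa=\log\log n$ gives a single estimator that works for all densities outside $\mathcal N$.

### Previous work and what is new

The only earlier proof I know is Fraysse's; numbering and comments refer to the arXiv version of [F]. It combines:

* the minimax upper bounds of Donoho, Johnstone, Kerkyacharian and Picard (see [DJKP1, DJKP2]);
* the maxiset theorems for linear and thresholding estimators (see [R, CDKP, KP]);
* the Fraysse–Jaffard theorem on the prevalent smoothness of Besov functions [FJ];
* a new analogue of that theorem for weak Besov spaces, proved with a saturating function built from irreducible dyadic fractions.

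The proof below uses none of these results. Its most advanced tool is Bernstein's inequality, needed only for the upper bounds. One counting lemma (Section 3) replaces the maxiset and prevalence theorems, for both estimators and both models. It also gives logarithmic error factors in place of $n^{o(1)}$.

The lemma closes a gap as well. Failing to belong to a maxiset bounds the risk from below only along a subsequence, and the argument of [F] accordingly ends with a $\liminf$, in its equation (44). The relation $\approx$ requires a lower bound for every large $n$, which we prove.

Several ideas are borrowed. Testing prevalence along a line is the probe method of [HSY], used also in [FJ, F]. The dense and sparse configurations, and the comparison with $\min(|\theta|,\lambda)$, come from [DJKP1, DJKP2]. The observation that thresholding erases small coefficients underlies [CDKP, KP]. Related generic lower bounds on wavelet coefficients across all scales appear, for Hölder spaces, in [CN, GN, Bu].

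## 2. Two elementary estimates

**Risk, level by level.** Hölder's inequality gives
$$\Big|\int h\psi_{jk}\Big|^p\le\|\psi_{jk}\|_1^{p-1}\int|h|^p|\psi_{jk}|,\qquad \Big|\sum_kx_{jk}\psi_{jk}\Big|^p\le\Big(\sum_k|\psi_{jk}|\Big)^{p-1}\sum_k|x_{jk}|^p|\psi_{jk}|.$$
Sum the first inequality over $k$, integrate the second, and use (1). If $h$ has coefficients $x_{jk}$, this yields
$$\Big\|\sum_kx_{jk}\psi_{jk}\Big\|_p\lesssim2^{jd/2}|x_j|_p\lesssim\|h\|_p .$$
For an estimator with coefficients $\hat\theta_{jk}$, put $e_{jk}=(\mathbb E|\hat\theta_{jk}-\theta_{jk}|^p)^{1/p}$. Taking $h=\hat f-f$ and using Minkowski's inequality, we get
$$\sup_j\,2^{jd/2}|e_j|_p\ \lesssim\ R(\hat f)\ \lesssim\ \sum_j2^{jd/2}|e_j|_p.\tag{3}$$

**Size of the coefficients.** For $q\le r$, Hölder's inequality gives $|x_j|_q\lesssim|x_j|_r$. For $q\ge r$, the inclusion $\ell^r\subset\ell^q$ gives $|x_j|_q\le2^{jd(1/r-1/q)}|x_j|_r$. Hence, for each fixed $0<q\le\infty$,
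$$|\theta_j|_q\lesssim\|f\|\max_\delta2^{-j(u_\delta+\delta/q)}.\tag{4}$$
With $q=\infty$, (1) and (4) show that a wavelet series of finite norm converges uniformly, and that $B$ embeds in the continuous functions. In particular, the strictly positive densities form a non-empty open subset of $H$.

## 3. The lower bounds

For $j\ge1$ and $\delta\in\{0,d\}$, fix any set $S_j^\delta$ of $2^{j(d-\delta)}$ indices of level $j$.

**Lemma.** *There is a Haar-null Borel set $\mathcal N\subset B$, with $\mathcal N\cap H$ Haar-null in $H$, such that for $f\notin\mathcal N$, both values of $\delta$ and all large $j$, the set*
$$T_j^\delta=\big\{k\in S_j^\delta:\ j^{-2}2^{-ju_\delta}\le|\theta_{jk}|\le4\|f\|\,2^{-ju_\delta}\big\}$$
*contains at least a quarter of $S_j^\delta$.*

*Proof.* Let $U_j^\delta$ be the open set of those $f\in B$ for which $|\theta_{jk}|<j^{-2}2^{-ju_\delta}$ for more than half of the $k\in S_j^\delta$. Let $\mathcal N$ be the Borel set of functions that lie in $U_j^0\cup U_j^d$ for infinitely many $j$. Put
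$$g=\sum_\delta\sum_{j\ge1}2^{-ju_\delta}\sum_{k\in S_j^\delta}\psi_{jk}.$$
Each value of $\delta$ contributes a function of norm $1$, so $g\in B$.

Fix $f\in B$, and suppose that $f+tg$ and $f+t'g$ both lie in $U_j^\delta$. The two majorities share an index $k$. The coefficient of $g$ at that index is at least $2^{-ju_\delta}$, so $|t-t'|<2j^{-2}$. Thus $\{t:f+tg\in U_j^\delta\}$ has Lebesgue measure at most $2j^{-2}$. By the Borel–Cantelli lemma, $f+tg\notin\mathcal N$ for almost every $t$.

The uniform measure on the segment $\{tg:0\le t\le1\}$ therefore vanishes on every translate of $\mathcal N$. Since $\int g=0$, the same segment works within $H$.

Now let $f\notin\mathcal N$ and let $j$ be large. At least half of the $k\in S_j^\delta$ satisfy the lower inequality defining $T_j^\delta$. By Hölder's inequality, the average of $|\theta_{jk}|$ over $S_j^\delta$ is at most $2^{j\delta/r}|\theta_j|_r\le\|f\|2^{-ju_\delta}$. By Markov's inequality, at most a quarter of the indices violate the upper inequality. ∎

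Fix $f\notin\mathcal N$; in particular $f\neq0$. The Lemma and the left side of (3) give, for any estimator and all large $j$,
$$e_{jk}\gtrsim|\theta_{jk}|\ \text{ for all }k\in T_j^\delta\quad\Longrightarrow\quad R(\hat f)\gtrsim 2^{jd/2}\,2^{-j\delta/p}\,j^{-2}2^{-ju_\delta}=j^{-2}2^{-js_\delta}.\tag{5}$$
It remains to choose the level.

**Linear estimator.** Take $j=L+1$ and the $\delta$ with $s_\delta=s'$. At this level $e_{jk}=|\theta_{jk}|$, so (5) gives
$$R(\hat f_n^L)\gtrsim(\log n)^{-2}n^{-\alpha_L}.$$

**Thresholding.** Take the $\delta$ with $s_\delta=2\alpha_Tu_\delta$, and the least $j$ with $4\|f\|2^{-ju_\delta}\le\lambda/2$. Then $2^{-ju_\delta}\asymp\lambda$ and $j\asymp\log n$.

In both models $\mathbb Ez_{jk}^2\le\max(1,\|f\|_\infty)/n$. By Chebyshev's inequality, for large $n$ we have $|z_{jk}|<\lambda/2$ with probability at least $1/2$. For $k\in T_j^\delta$, this event forces $|y_{jk}|<\lambda$ and hence $\hat\theta_{jk}=0$. So $e_{jk}\ge|\theta_{jk}|/2$, and (5) gives
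$$R(\hat f_n^T)\gtrsim(\log n)^{-2}\lambda^{s_\delta/u_\delta}=(\log n)^{-2}\lambda^{2\alpha_T}.$$

## 4. The upper bounds

These bounds are classical and hold for every $f\in B$. They are quoted in [F]; we prove them to keep the argument self-contained.

**The noise.** For $j\le J$ and $x>0$,
$$\mathbb P\big(\sqrt n\,|z_{jk}|\ge x\big)\le2\exp\Big(-\frac{c\,x^2}{1+x/\sqrt{\log n}}\Big).\tag{6}$$
In white noise this holds with $c=1/2$. For densities it is Bernstein's inequality, because $\psi_{jk}(X_1)$ has variance at most $\|f\|_\infty$ and is bounded by a constant times $2^{Jd/2}\lesssim\sqrt{n/\log n}$. In that case $c$ depends only on the basis and a bound for $\|f\|_\infty$.

Integrating (6) gives $\mathbb E|z_{jk}|^m\lesssim n^{-m/2}$ for each fixed $m$. Choose $\kappa_0\ge1$ with $c\kappa_0^2/(4+2\kappa_0)\ge pd$. For $\kappa\ge\kappa_0$, (6) gives $\mathbb P(|z_{jk}|\ge\lambda/2)\le2n^{-pd}$. By the Cauchy–Schwarz inequality,
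$$\Big(\mathbb E\big[|z_{jk}|^p\,\mathbf 1_{\{|z_{jk}|\ge\lambda/2\}}\big]\Big)^{1/p}\lesssim n^{-(d+1)/2}.\tag{7}$$

**Linear estimator.** By (4) with $q=p$, a discarded level contributes $2^{jd/2}|\theta_j|_p\lesssim2^{-js'}$ to the sum in (3). For large $n$ we have $L\le J$, so a retained level contributes at most a constant times $2^{jd/2}n^{-1/2}$. Therefore
$$R(\hat f_n^L)\lesssim2^{Ld/2}n^{-1/2}+2^{-Ls'}\lesssim n^{-\alpha_L}.$$

**Thresholding.** By (2), the error $|\eta(\theta+z)-\theta|$ is always at most $\lambda+|z|$. It equals $|\theta|$ when $|\theta|$ and $|z|$ are both below $\lambda/2$. Hence
$$|\eta(\theta+z)-\theta|\le3\min(|\theta|,\lambda)+3|z|\,\mathbf 1_{\{|z|\ge\lambda/2\}}.\tag{8}$$

Write $\alpha=\alpha_T$, so that $0<\alpha\le s/(2s+d)<1/2$, and put $q=(1-2\alpha)p$. Since $\min(|\theta|,\lambda)\le\lambda^{2\alpha}|\theta|^{1-2\alpha}$, (4) gives
$$2^{jd/2}\,\big|\min(|\theta_j|,\lambda)\big|_p\ \le\ \lambda^{2\alpha}\,2^{jd/2}|\theta_j|_q^{1-2\alpha}\ \lesssim\ \lambda^{2\alpha}\max_\delta2^{-j(s_\delta-2\alpha u_\delta)}\ \le\ \lambda^{2\alpha}.$$
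The last step is the definition of $\alpha_T$. Combining this with (3), (7) and (8),
$$R(\hat f_n^T)\lesssim(J+1)\lambda^{2\alpha}+2^{Jd/2}n^{-(d+1)/2}+2^{-Js'}.$$

Since $2^J\le n$, we have $J+1\lesssim\log n$, and the second term is at most $n^{-1/2}\le\lambda^{2\alpha}$. Since $2u_\delta>d$, we have $\alpha\le s'/d$, so the third term is at most $((\log n)/n)^{s'/d}\le\lambda^{2\alpha}$. Thus $R(\hat f_n^T)\lesssim(\log n)\lambda^{2\alpha}$.

This completes the proof of the Theorem. ∎

## 5. Complements

Nothing in this section is needed for the Theorem.

### 5.1. Other linear weights do no better

*Let $f\notin\mathcal N$. In either model, let $\hat\theta_{jk}=w_jy_{jk}$, with deterministic weights $w_j$ that may depend on $n$ and even on $f$. Then $R(\hat f)\gtrsim(\log n)^{-2}n^{-\alpha_L}$ for large $n$, uniformly in the weights.*

This covers projection and Pinsker weights with any bandwidth.

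*Proof.* If $w_L\le1/2$, the bias gives $e_{Lk}\ge|\theta_{Lk}|/2$, and (5) applies.

Otherwise, the inequality $\mathbb E|X-\mathbb EX|\le2\mathbb E|X|$ gives $e_{Lk}\ge\mathbb E|z_{Lk}|/4$. Since $2^{Ld/2}n^{-1/2}\asymp n^{-\alpha_L}$, by (3) it suffices that $\mathbb E|z_{Lk}|\gtrsim n^{-1/2}$ for a fixed proportion of the indices $k$.

This is clear in white noise. A continuous density is at least $1/2$ on some cube. For the wavelets supported in that cube, $n\mathbb Ez_{Lk}^2\ge1/2-\theta_{Lk}^2\ge1/4$ when $n$ is large. Now use $(\mathbb Ez^2)^3\le(\mathbb E|z|)^2\,\mathbb Ez^4$ and $\mathbb Ez_{Lk}^4\lesssim n^{-2}$. ∎

### 5.2. Limited and elitist rules

In white noise, let $\hat\theta_{jk}=\gamma_{jk}y_{jk}$ with data-dependent $\gamma_{jk}\in[0,1]$. Fix $0\le b<1$ and a positive sequence $\tau_n\to0$. The rule is *limited* if $\gamma_{jk}\le b$ whenever $2^{-j}\le\tau_n$. It is *elitist* if $\gamma_{jk}\le b$ whenever $|y_{jk}|\le\tau_n$.

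*Let $f\notin\mathcal N$ and let $n$ be large. Every limited rule satisfies $R\gtrsim(1-b)|\log\tau_n|^{-2}\tau_n^{s'}$. If $\tau_n\ge n^{-1/2}$, every elitist rule satisfies $R\gtrsim(1-b)|\log\tau_n|^{-2}\tau_n^{2\alpha_T}$.*

*Proof.* For a limited rule, take the $\delta$ with $s_\delta=s'$ and the least $j$ with $2^{-j}\le\tau_n$. For an elitist rule, take the $\delta$ with $s_\delta=2\alpha_Tu_\delta$ and the least $j$ with $4\|f\|2^{-ju_\delta}\le\tau_n$.

Let $k\in T_j^\delta$, and suppose $\theta_{jk}>0$; the other sign is symmetric. The event $-n^{-1/2}\le z_{jk}\le0$ has probability greater than $1/3$. On it, $y_{jk}\le\theta_{jk}$ and $\gamma_{jk}\le b$ in both cases, so $\hat\theta_{jk}\le b\theta_{jk}$. Hence $e_{jk}\ge(1-b)|\theta_{jk}|/3$, and (5) applies. ∎

The choices $\tau_n=n^{-1/(2s'+d)}$ and $\tau_n=\sqrt{(\log n)/n}$, respectively, give the exponents in Theorem 2 of [F]. That theorem leaves $\tau_n$ unspecified and must be read as a statement about exponents. Its clause "for every $C>0$" already fails for the limited rule $\hat f_n^L$.

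### 5.3. The tuning in the density model is necessary

**The constant $\kappa$ must be large in terms of $\|f\|_\infty$.** We use Kolmogorov's lower exponential inequality [S, Theorem 5.2.2]. It provides absolute constants $A,\varepsilon>0$ with the following property. If $Z$ is a sum of independent centred variables, each bounded in absolute value by $\beta$, and $\operatorname{Var}Z=\sigma^2$, then $\mathbb P(Z>x\sigma)\ge e^{-x^2}$ for $A\le x\le\varepsilon\sigma/\beta$.

Fix $\kappa$, and suppose that $f>M$ on some cube. Take a level $j$ with $2^{jd}\asymp n/\log^2n$ and a wavelet supported in that cube. For $Z=z_{jk}$ and large $n$, we have $M/2\le n\sigma^2\le\|f\|_\infty$ and $\sigma/\beta\gtrsim\log n$. Thus $\mathbb P(z_{jk}>2\lambda)\ge n^{-8\kappa^2/M}$. On this event the error in the coefficient is at least $\lambda$, by (2). So (3) gives
$$R(\hat f_n^T)^p\gtrsim\kappa^p(\log n)^{-p/2}\,n^{-8\kappa^2/M}.$$
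If $M>8\kappa^2/(p\alpha_T)$, the claimed rate fails for every density with $\max f>M$. These densities contain a non-empty open subset of $H$, so they do not form a Haar-null set in $H$.

**The one-dimensional cut-off cannot be kept when $d\ge2$.** Suppose that $2^J\asymp n/\log n$ and that $f$ is strictly positive. With probability of order $n2^{-Jd}$, exactly one observation falls in the support of $\psi_{Jk}$, and it falls at a point where $|\psi_{Jk}|\gtrsim2^{Jd/2}$. Then $|y_{Jk}|\gtrsim2^{Jd/2}/n$, which is of larger order than both $\lambda$ and $|\theta_{Jk}|$. By (2), $e_{Jk}\gtrsim2^{-Jd/2}$, and (3) gives $R(\hat f_n^T)\gtrsim1$.
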